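\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nx}{{\bigcirc}}
\newcommand{\bk}{{\ominus}}
\newcommand{\Un}[2]{\mathbin{\mathcal{U}_{#1}^{#2}}}
\newcommand{\Si}[2]{\mathbin{\mathcal{S}_{#1}^{#2}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\troot}{\mathit{root}}
\newcommand{\tfirst}{\mathit{first}}
\newcommand{\tsecond}{\mathit{second}}
\newcommand{\tmid}{\mathit{mid}}
\newcommand{\tend}{\mathit{end}}

\begin{document}

\title[A Short Proof of the First-Order Completeness of POTL]
{A Short Proof of the First-Order Completeness of Precedence-Oriented Temporal Logic}
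\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiari, Mandrioli and Pradella proved that the temporal logic POTL is equivalent to
first-order logic on finite and infinite operator precedence words. Their proof relies on
Marx's theorem on Conditional XPath, Kamp's theorem, the separation property of LTL, and
composition arguments for two classes of infinite trees. We give a short, self-contained
proof that uses none of these and treats finite and infinite words together. Its core is a
complementation lemma, which follows from the fact that two runs of a linearly ordered
automaton cannot overtake each other without meeting.
\end{abstract}

\maketitle

\section{Introduction}

By Kamp's theorem~\cite{Kamp}, Linear Temporal Logic (LTL) defines exactly the same
properties of word positions as First-Order Logic (FOL). This equivalence, called
FO-completeness, is the usual benchmark for temporal logics on richer structures. On Nested
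Words, which pair the calls and returns of a program, it is met by the logic
NWTL~\cite{NWTL}. Operator Precedence (OP) languages~\cite{Floyd} are more general: their
\emph{chain relation} need not be one-to-one, so that, e.g., one exception may terminate many
calls. Chiari, Mandrioli and Pradella~\cite{CMP} defined Precedence-Oriented Temporal Logic
(POTL) for this setting. They proved it equivalent to FOL with one free variable, on both
finite OP words and OP $\omega$-words.

Their proof has two parts. A finite word is turned into an unranked ordered tree, and a tree
logic is translated into POTL. That logic is FO-complete by the results of Marx~\cite{Marx}
and of Libkin and Sirangelo~\cite{LS}. An $\omega$-word yields a tree with either an infinite
branch or a node with infinitely many children. Each shape receives its own
Ehrenfeucht--Fra\"{\i}ss\'e argument. The pieces of the tree are then described by means of
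Marx's theorem, Kamp's theorem, LTL separation and a relativization of formulas to subtrees,
and the resulting translations are merged.

In this paper we prove the same theorem from the definitions, without using any earlier
completeness result. We view an OP word as a binary tree, and describe finite segments of its
branches by \emph{patterns} made of temporal tests. The proof has three steps.
\begin{enumerate}
\item Finite unions of patterns are closed under complement. The reason is that the subset
  construction for a pattern only needs to store two numbers, neither of which can decrease.
\item Quantifiers can then be eliminated, since a new variable at worst subdivides a segment
  and attaches a new one.
\item Four identities between relations show that POTL can move along the binary tree.
\end{enumerate}
Since only finite segments of branches are involved, the shape of the tree at infinity plays
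no role, and one translation serves both finite and infinite words.

Several ingredients come from earlier work. The unranked tree of a word, the three kinds of
children in it, and the idea behind the first-order definition of summary paths are taken
from~\cite{CMP}. The first-child/next-sibling encoding is classical, and binary trees are also
used in~\cite{NWTL}. Our intermediate result on binary trees is a variant of the theorems of
Marx~\cite{Marx} and Schlingloff~\cite{Schl} (see~\cite{BDMMP} for a recent account of the
latter). The plan of deducing completeness from the closure of path relations under
complement is Marx's. On linear orders a similar plan is followed by Rabinovich~\cite{Rab},
and our patterns are a discrete form of his $\overrightarrow{\exists}\forall$-formulas, which
go back to~\cite{GPSS}. Cutting a tree at the common ancestors of the variables is standard
(cf.~\cite{IK}).

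What we add is the complementation argument of Section~\ref{sec:compl}, and the direct route
from it to POTL. Rabinovich complements by nested inductions and case distinctions, which
also cover non-discrete orders. In discrete time they can be replaced by one intermediate
value argument, Lemma~\ref{lem:cross}, which works unchanged on trees. The closest idea we
know is the interval property of Bollig, Fortin and Gastin~\cite{BFG} and
Fortin~\cite{Fortin}. It concerns the positions reached by a path formula, whereas ours
concerns the states reached by an automaton.

Sections~\ref{sec:words} and~\ref{sec:potl} recall OP words and POTL;
Section~\ref{sec:trees} carries out the first two steps;
Section~\ref{sec:main} carries out the third and derives the theorem;
Section~\ref{sec:concl} concludes.
Appendix~\ref{app} proves the elementary properties of the chain relation.

\section{Operator Precedence Words}\label{sec:words}

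We write $RR'$ for the composition of two relations ($R$ first), $R^{-1}$ for the converse,
$R^+$ for the transitive closure, and $R^*$ for the reflexive and transitive closure.

Fix a finite set $AP$ of atomic propositions, including the delimiter $\#$. Fix also an
\emph{operator precedence matrix}, i.e., a partial function from pairs of subsets of $AP$ to
the three \emph{precedence relations} (PRs) $\lessdot$, $\doteq$, $\gtrdot$. A word has the
positions $U=\{0,\dots,n+1\}$ if it is finite, and $U=\mathbb{N}$ otherwise. Each position is
labeled with a subset of $AP$, and $\#$ marks exactly $0$ and, in the finite case, $n+1$. The
PR between two positions $i<j$ is the one between their labels. By convention, $0\lessdot j$
and $j\gtrdot n+1$ when $j$ is not a delimiter, and $0\doteq n+1$.

\begin{defi}[Chain relation]\label{def:chain}
Call $(i,j)$ an \emph{arc} if $j=i+1$ or $\chi(i,j)$. The relation $\chi$ is defined by
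induction on $j-i$: we have $\chi(i,j)$ iff there are positions
$i=c_0<c_1<\dots<c_\ell<c_{\ell+1}=j$, with $\ell\ge1$, such that each $(c_r,c_{r+1})$ is an
arc and
\[
  c_0\lessdot c_1\doteq\dots\doteq c_\ell\gtrdot c_{\ell+1}.
\]
An \emph{OP word} is a finite or infinite word compatible with the matrix, i.e., one in
which every arc has a PR.
\end{defi}

This is the definition of simple and composed chains in~\cite{CMP}, stated on positions. FOL
on OP words has equality, the relations $<$ and $\chi$, and a monadic predicate for each
element of $AP$. The PRs are Boolean combinations of these predicates.

Let $A^d$ be the set of arcs whose PR is $\lessdot$ or $\doteq$, and $A^u$ the set of arcs
whose PR is $\gtrdot$ or $\doteq$. We also write $C$ for $A^d$. If $i\mathrel{C}j$, we call
$j$ a \emph{child} of $i$, and $i$ a \emph{parent} of $j$.

\begin{exa}\label{exa}
Consider the following word on positions $0,\dots,9$, where also
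$\mathbf{han}\doteq\mathbf{exc}$:
\[
\#\lessdot\mathbf{call}\lessdot\mathbf{han}\lessdot\mathbf{call}\lessdot\mathbf{call}
\gtrdot\mathbf{exc}\gtrdot\mathbf{call}\doteq\mathbf{ret}\gtrdot\mathbf{ret}\gtrdot\#.
\]
The relation $\chi$ consists of $(3,5)$, $(2,5)$, $(1,6)$, $(1,8)$ and $(0,9)$. The children
of $0$ are $1,9$, those of $1$ are $2,6,8$, and those of $2$ are $3,5$. Finally, $4$ is the
child of $3$, and $7$ is the child of $6$.
\end{exa}

The following properties are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:chain}
In every OP word:
\begin{enumerate}
\item\label{c:parent} Each $j>0$ has exactly one parent $p(j)$, so $(U,C)$ is a tree with
  root $0$.
\item\label{c:chi} For $j>0$, we have $\chi(i,j)$ iff $p(j)\le i$ and $i$ has a child $c$ with
  $i\lessdot c$ and $c\mathrel{C^*}(j-1)$.
\item\label{c:interval} For each $i$, the set $\{j\mid i\mathrel{C^*}j\}$ is an interval with
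  minimum $i$.
\item\label{c:cross} There are no arcs $(i,j)$ and $(h,k)$ with $i<h<j<k$.
\item\label{c:last} If $(i,c)$ and $(i,j)$ are arcs and $c<j$, then $i\lessdot c$.
\end{enumerate}
\end{lem}

We order siblings by $<$. By property~\eqref{c:interval}, the first child of $i$, if any, is
$i+1$, and $<$ is the depth-first (prefix) order of the tree.

\section{Precedence-Oriented Temporal Logic}\label{sec:potl}

With $\mathrm{a}\in AP$ and $t\in\{d,u\}$ (\emph{downward} and \emph{upward}), POTL formulas
are given by
\begin{align*}
\varphi::={}&\mathrm{a}\mid\neg\varphi\mid\varphi\lor\varphi
 \mid\nx^t\varphi\mid\bk^t\varphi\mid\chi_F^t\varphi\mid\chi_P^t\varphi
 \mid\varphi\Un{\chi}{t}\varphi\mid\varphi\Si{\chi}{t}\varphi\\
 &\mid\nx_H^t\varphi\mid\bk_H^t\varphi\mid\varphi\Un{H}{t}\varphi\mid\varphi\Si{H}{t}\varphi.
\end{align*}
Formulas are evaluated at a position $i$, in the same way on finite and infinite words.

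\smallskip\noindent\textbf{Next and back operators.}
$\nx^t\varphi$ holds iff $(i,i+1)\in A^t$ and $\varphi$ holds at $i+1$. Formula
$\chi_F^t\varphi$ holds iff $\varphi$ holds at some $j$ with $\chi(i,j)$ and $(i,j)\in A^t$.
The operators $\bk^t$ and $\chi_P^t$ follow the same arcs backwards.

\smallskip\noindent\textbf{Hierarchical next and back operators.}
For a position $h$, let
\[
K^u(h)=\{k\mid\chi(h,k),\ h\lessdot k\},\qquad K^d(h)=\{k\mid\chi(k,h),\ k\gtrdot h\}.
\]
Then $\nx_H^t\varphi$ (resp.\ $\bk_H^t\varphi$) holds iff, for some $h$, we have $i\in K^t(h)$
and the next (resp.\ previous) element of $K^t(h)$ exists and satisfies $\varphi$.

\smallskip\noindent\textbf{Until and since operators.}
A sequence $i_1<\dots<i_n$, with $n\ge1$, is
\begin{itemize}
\item a \emph{summary path} of type $t$ if each $i_{r+1}$ is the largest $h\le i_n$ with
  $(i_r,h)\in A^t$;
\item a \emph{hierarchical path} of type $u$ (resp.\ $d$) if it is contained in some $K^u(h)$
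  (resp.\ $K^d(h)$), and no $k$ strictly between two consecutive members satisfies
  $\chi(h,k)$ (resp.\ $\chi(k,h)$).
\end{itemize}
Formula $\varphi\Un{\chi}{t}\psi$ holds iff some summary path of type $t$ starts at $i$, with
$\psi$ true at its last position and $\varphi$ at all the others. Formula
$\varphi\Si{\chi}{t}\psi$ holds iff some such path ends at $i$, with $\psi$ true at its first
position and $\varphi$ at all the others. The operators $\Un{H}{t}$ and $\Si{H}{t}$ use
hierarchical paths instead.

\section{First-Order Completeness on Binary Trees}\label{sec:trees}

\subsection{Notation}

A \emph{binary tree} is a possibly infinite set of nodes with a root and two partial functions
$B_0,B_1$, such that each node is reached from the root by exactly one finite sequence of
$B_0$ and $B_1$ steps. We view $B_0,B_1$ as relations and put
\[
  B=B_0\cup B_1,\qquad {\preceq}=B^*,\qquad D_e=B_eB^*\quad(e=0,1).
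\]
For $x\preceq y$, the \emph{segment} $[x,y]$ is the finite set $\{z\mid x\preceq z\preceq y\}$.

In this section we fix a class of structures, each of which carries a binary tree. Predicates
and relations are interpreted in every structure of the class, and all equalities and
equivalences are meant to hold throughout the class. We also fix a family of unary predicates,
called \emph{tests}, that contains $\top$ and is closed under Boolean operations. In
Section~\ref{sec:main} the tests will be defined by POTL formulas.

For a test $\alpha$, let $[\alpha]=\{(x,x)\mid\alpha(x)\}$. Let $\dia{R}\alpha$ hold at $x$ iff
$\alpha$ holds at some $y$ with $x\mathrel{R}y$. We call $R$ \emph{navigable} if
$\dia{R}\alpha$ and $\dia{R^{-1}}\alpha$ are tests for every test $\alpha$. Navigable relations
include all $[\alpha]$, and are closed under union, composition and converse. Our only
assumption is:
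\begin{equation}\tag{N}\label{N}
  B_0,\ B_1\text{ and }(B[\beta])^*\text{ are navigable, for every test }\beta.
\end{equation}
In particular, $\troot:=\neg\dia{B^{-1}}\top$ is a test.

\begin{defi}
A \emph{pattern} is a product
\begin{equation}\label{eq:pattern}
 [\alpha_0](B[\beta_0])^*\;B[\alpha_1](B[\beta_1])^*\cdots B[\alpha_m](B[\beta_m])^*,
\end{equation}
where $m\ge0$ and all $\alpha_q,\beta_q$ are tests. A \emph{branch relation} is a finite union
of patterns.
\end{defi}

Branch relations are navigable by~\eqref{N}. They are closed under composition, because the
identity
\[
 [\alpha](B[\beta])^*[\gamma]=[\alpha\land\gamma]\;\cup\;[\alpha](B[\beta])^*B[\beta\land\gamma],
\]
applied where two patterns meet, turns their product into a union of two patterns. Since
$(B[\bot])^*$ is the identity, they include $[\alpha]$ and $D_e=B[\dia{B_e^{-1}}\top]B^*$.

\subsection{Complementing Branch Relations}\label{sec:compl}

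We read pattern~\eqref{eq:pattern} as a nondeterministic automaton with states $0,\dots,m$. A
\emph{run} from $x$ to $y$ is a map $\rho\colon[x,y]\to\{0,\dots,m\}$ such that $\alpha_0(x)$
holds, $\rho(x)=0$, and for each step $z\mathrel{B}z'$ of the segment, with $q=\rho(z')$,
\[
 \text{either }\rho(z)=q\text{ and }\beta_q(z'),\qquad
 \text{or }\rho(z)=q-1\text{ and }\alpha_q(z').
\]
For $x\preceq y$, let $Q(x,y)$ be the set of last states $\rho(y)$ of the runs from $x$ to
$y$. Define
\[
 Q(y)=\bigcup_{x\preceq y}Q(x,y),\qquad
 \lo(x,y)=\min Q(x,y),\qquad
 \hi(x,y)=\max\bigcup_{z\in[x,y]}Q(x,z),
\]
with $\min\emptyset=m+1$ and $\max\emptyset=-1$.

Let $\Pi_q$ be the prefix of~\eqref{eq:pattern} that ends with $(B[\beta_q])^*$. Then
$q\in Q(x,y)$ iff $(x,y)\in\Pi_q$. Hence ``$q\in Q(y)$'' is a test on $y$, namely
$\sigma_q:=\dia{\Pi_q^{-1}}\top$. The next lemma says that, given these tests, two numbers are
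all one needs to remember about $x$.

\begin{lem}\label{lem:cross}
For $x\preceq y$, we have $Q(x,y)=\{q\in Q(y)\mid\lo(x,y)\le q\le\hi(x,y)\}$.
\end{lem}
\begin{proof}
The inclusion from left to right is immediate. Let $q$ belong to the right-hand side, and let
$\rho'$ be a run from some $x'\preceq y$ to $y$ with $\rho'(y)=q$. The nodes $x$ and $x'$ are
comparable, as both are ancestors of $y$.
\begin{itemize}
\item If $x'\preceq x$, take a run $\rho$ from $x$ to some $z\in[x,y]$ with
  $\rho(z)=\hi(x,y)$. Then $\rho(x)=0\le\rho'(x)$ and $\rho(z)\ge q\ge\rho'(z)$.
\item If $x\preceq x'$, take a run $\rho$ from $x$ to $y$ with $\rho(y)=\lo(x,y)$. Then
  $\rho(x')\ge0=\rho'(x')$ and $\rho(y)\le q=\rho'(y)$.
\end{itemize}
Each run increases by $0$ or $1$ at each step, so $\rho-\rho'$ changes by at most $1$. In both
cases it therefore vanishes at some node. Following $\rho$ up to that node and $\rho'$ from
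there on gives a run from $x$ to $y$ ending in $q$.
\end{proof}

\begin{lem}\label{lem:bool}
Branch relations are closed under intersection and difference.
\end{lem}
\begin{proof}
Let $R\subseteq{\preceq}$ be a Boolean combination of finitely many patterns. For
$x\preceq y$, let $\kappa(x,y)$ be the tuple of the values $\lo(x,y)$ and $\hi(x,y)$ of all
these patterns. Such tuples range over a finite set, which we order componentwise.

If $x\preceq y\mathrel{B}y'$, then $\kappa(x,y)\le\kappa(x,y')$. For $\hi$ this holds by
definition. For $\lo$ it holds because a run from $x$ to $y'$ restricts to a run from $x$ to
$y$ whose last state is no larger.

Call \emph{color} of a node the list of the truth values there of the tests $\alpha_q$,
$\beta_q$, $\sigma_q$ and $\dia{B^{-1}}\sigma_q$ of all the patterns. Every set of colors
defines a test. The following facts hold, by rules that do not depend on the structure.
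\begin{enumerate}
\item[(a)] The color of $x$ determines $\kappa(x,x)$. Indeed, $Q(x,x)$ is $\{0\}$ if
  $\alpha_0(x)$ holds, and is empty otherwise.
\item[(b)] If $x\preceq y\mathrel{B}y'$, then $\kappa(x,y)$ and the color of $y'$ determine
  $\kappa(x,y')$. Indeed, the color gives $Q(y)$, and then Lemma~\ref{lem:cross} gives
  $Q(x,y)$. The values of the $\alpha_q,\beta_q$ at $y'$ now give $Q(x,y')$, from which $\lo$
  and $\hi$ are updated.
\item[(c)] $\kappa(x,y)$ and the color of $y$ determine whether $x\mathrel{R}y$. Indeed, they
  give each $Q(x,y)$ by Lemma~\ref{lem:cross}.
\end{enumerate}
Let the test $\iota_k$ collect the colors for which (a) yields $k$. Let $\theta_{k,k'}$ collect
those for which (b) leads from $k$ to $k'$, and $\eta_k$ those for which (c), given $k$,
answers yes. Then $R$ is the union, over the finitely many strictly increasing sequences of
tuples $k_0<\dots<k_\ell$, of
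\[
 [\iota_{k_0}](B[\theta_{k_0,k_0}])^*\;B[\theta_{k_0,k_1}](B[\theta_{k_1,k_1}])^*\cdots
 B[\theta_{k_{\ell-1},k_\ell}](B[\theta_{k_\ell,k_\ell}])^*\;[\eta_{k_\ell}].
\]
In fact, a pair $(x,y)\in R$ belongs to the product given by the successive values of
$\kappa(x,\cdot)$ on $[x,y]$. Conversely, if $(x,y)$ belongs to such a product, then
$\kappa(x,y)=k_\ell$ by (a) and (b), so $x\mathrel{R}y$ by (c). Each product is a pattern
composed with a test, hence a branch relation.
\end{proof}

\subsection{Eliminating Quantifiers}

A \emph{tree formula} is a first-order formula over equality, $D_0$, $D_1$ and the tests. A
\emph{skeleton} is a finite binary tree $V$ whose nodes are variables. We denote its root by
$r$, and the direction of its edge $(s,t)$ by $e(s,t)\in\{0,1\}$. A \emph{description} of $V$
is a condition
\[
 \alpha(r)\land\bigwedge_{(s,t)\text{ edge of }V}R_{st}(s,t),
\]
where $\alpha$ is a test that implies $\troot$, and each $R_{st}\subseteq D_{e(s,t)}$ is a
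branch relation. We write $\Delta_V$ for the weakest description, in which $\alpha=\troot$ and
$R_{st}=D_{e(s,t)}$.

\begin{lem}\label{lem:qe}
For every tree formula $\varphi$ and every skeleton $V$ containing its free variables,
$\Delta_V\land\varphi$ is equivalent to a finite (possibly empty) disjunction of descriptions
of $V$.
\end{lem}
\begin{proof}
We use induction on the size of $\varphi$, for all skeletons at once.

\smallskip\noindent\textbf{Atomic formulas.}
A test $\gamma(t)$ can be absorbed into any description: replace $\alpha$ with
$\alpha\land\gamma$ if $t=r$, and $R_{st}$ with $R_{st}[\gamma]$ if $t$ has parent $s$.

Any two nodes $s,t$ of a binary tree are in exactly one of the following situations: $s=t$;
$D_0(s,t)$; $D_1(s,t)$; $D_0(t,s)$; $D_1(t,s)$; or $D_e(z,s)\land D_{1-e}(z,t)$ for some $z$ and
$e$. Under $\Delta_V$, each situation carries over from the nodes of $V$ to their values,
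because $D_eB^*\subseteq D_e$. So $\Delta_V$ fixes the truth value of every binary atom.

\smallskip\noindent\textbf{Connectives.}
By Lemma~\ref{lem:bool}, the conjunction of two descriptions is a description. If $\delta$ is a
description, then $\Delta_V\land\neg\delta$ is a disjunction of descriptions, one for each
conjunct of $\delta$ that may fail, by the same lemma. This settles negation, and disjunction
is immediate.

\smallskip\noindent\textbf{Quantifiers.}
Let $\varphi=\exists y\,\psi$, with all bound variables outside $V$, and let $v_1,v_2$ be fresh.
An \emph{extension} of $V$ is a skeleton obtained by two steps, each of them optional:
\begin{enumerate}
\item subdivide an edge $(s,t)$ into $(s,v_1)$, with the same direction, and $(v_1,t)$, with
  either direction;
\item attach a leaf $v_2$ to some node, in a direction in which that node has no child.
\end{enumerate}
There are finitely many extensions $V'$, and we claim that
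\begin{equation}\label{eq:exists}
 \Delta_V\land\exists y\,\psi\;\equiv\;
 \bigvee_{V'}\ \bigvee_{z\in V'}\exists(V'\setminus V)\,\bigl(\Delta_{V'}\land\psi[z/y]\bigr).
\end{equation}
The right-hand side implies the left-hand side because $\Delta_{V'}$ implies $\Delta_V$.

Conversely, assume $\Delta_V$, identify variables with their values, and let $a$ be a witness
for $y$. Let $W$ consist of the root and of the segments $[s,t]$ for the edges of $V$. Let $b$
be the deepest node of $W$ with $b\preceq a$. If $b\notin V$, then $b$ is strictly inside the
segment of an edge, which we subdivide with $v_1:=b$. If $a\ne b$, then $D_e(b,a)$ holds for
some $e$, and the $e$-child of $b$ in the tree is outside $W$. Thus $b$ has no $e$-child in the
skeleton, and we attach $v_2:=a$ there. Now $\Delta_{V'}$ holds and $a$ is the value of a
variable of $V'$. This proves~\eqref{eq:exists}.

By induction, each $\Delta_{V'}\land\psi[z/y]$ is a disjunction of descriptions of $V'$. From
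each of them we remove first $v_2$ and then $v_1$, when present, by using
\[
 \exists v_2\,R(s,v_2)\equiv(\dia{R}\top)(s),\qquad
 \exists v_1\bigl(R(s,v_1)\land R'(v_1,t)\bigr)\equiv(RR')(s,t).
\]
Here $\dia{R}\top$ is a test, which is absorbed as above, and $RR'$ is a branch relation
contained in $D_{e(s,t)}$. What remains is a description of $V$.
\end{proof}

\begin{prop}\label{prop:trees}
Under assumption~\eqref{N}, every tree formula $\varphi(x)$ is equivalent to a test.
\end{prop}
\begin{proof}
Let $V$ be the skeleton whose only node is $x$. Let $V_e$ consist of a fresh root $r$ with
$e$-child $x$. Then
\[
 \varphi\;\equiv\;(\Delta_V\land\varphi)\lor\exists r(\Delta_{V_0}\land\varphi)
 \lor\exists r(\Delta_{V_1}\land\varphi).
\]
By Lemma~\ref{lem:qe}, this is a disjunction of tests on $x$ and of conditions
$\exists r(\alpha(r)\land R(r,x))$, with $R$ a branch relation. The latter are the tests
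$\dia{R^{-1}}\alpha$.
\end{proof}

\section{First-Order Completeness on Finite and $\omega$-Words}\label{sec:main}

\subsection{First-Order Semantics of POTL}

\begin{lem}\label{lem:easy}
Every POTL formula is equivalent, on all OP words, to an FOL formula with one free variable.
\end{lem}
\begin{proof}
We use induction on the formula. The definitions of all next and back operators are
first-order. For until and since, it suffices to define in FOL the existence of a path from $i$
to $j\ge i$, and the set of its positions.

An upward hierarchical path from $i$ to $j$ within $K^u(h)$ can only be the set
$\{k\mid i\le k\le j,\ \chi(h,k)\}$. It exists iff this set contains $i$ and $j$ and is included
in $K^u(h)$. The downward case is the same, with $\chi(k,h)$ and $K^d(h)$.

For summary paths of type $t$, let $Z$ be the set of all $z$ with $i\le z\le j$ for which no
$(a,b)\in A^t$ satisfies $i\le a<z<b\le j$. A summary path from $i$ to $j$ cannot jump over an
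element of $Z$, so it visits all of $Z$. Suppose it also visits some $z\notin Z$, with $(a,b)$
as above. Let $c$ be its last position with $c\le a$, and $c'$ the next one, so that
$c\le a<c'\le z<b\le j$. Then $c=a$ contradicts the maximality of $c'$, and $c<a$ contradicts
Lemma~\ref{lem:chain}\eqref{c:cross}. So the path, if it exists, is $Z$.

Moreover, $Z$ is a summary path iff its consecutive elements are joined by arcs of $A^t$.
Maximality is automatic, since a longer arc of $A^t$ ending at or before $j$ would jump over an
element of $Z$. All these conditions are first-order.
\end{proof}

\subsection{OP Words as Binary Trees}

In an OP word, let $B_0$ map a position to its first child, and $B_1$ to its next sibling. Each
$j>0$ is the target of exactly one such step, which starts at a smaller position. So we obtain
a binary tree with root $0$, whether or not the word is finite.

We apply Section~\ref{sec:trees} to the class of all OP words. As tests we take the predicates
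defined by POTL formulas whose temporal operators are among
\begin{equation}\label{eq:ops}
 \nx^d,\quad\bk^d,\quad\chi_F^d,\quad\chi_P^d,\quad{\Un{\chi}{d}},\quad{\Si{\chi}{d}},\quad
 \nx_H^u,\quad\bk_H^u,\quad{\Un{H}{u}},\quad{\Si{H}{u}}.
\end{equation}

\begin{lem}\label{lem:interp}
Every FOL formula on OP words is equivalent to a tree formula.
\end{lem}
\begin{proof}
Atomic propositions are tests. From $C=B_0B_1^*$ we get $B^*=B_1^*C^*$, hence $D_0=C^+$ and
$D_1=B_1^+C^*$. Thus $C^*$ and $C$ are definable from $D_0$. Since $<$ is the depth-first
order,
\[
 x<y\;\equiv\;D_0(x,y)\lor\exists z\,\bigl(C^*(z,x)\land D_1(z,y)\bigr).
\]
Finally, Lemma~\ref{lem:chain}\eqref{c:chi} defines $\chi$ from $C$, $C^*$, $<$ and the labels.
\end{proof}

\begin{lem}\label{lem:nav}
Assumption~\eqref{N} holds.
\end{lem}
\begin{proof}
Let $i\mathrel{H}j$ mean that $i<j$ are consecutive elements of some $K^u(h)$. The relations $C$
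and $H$ are navigable, because
\begin{align*}
 \dia{C}\alpha&=\nx^d\alpha\lor\chi_F^d\alpha, & \dia{H}\alpha&=\nx_H^u\alpha,\\
 \dia{C^{-1}}\alpha&=\bk^d\alpha\lor\chi_P^d\alpha, & \dia{H^{-1}}\alpha&=\bk_H^u\alpha.
\end{align*}

Downward summary paths are exactly the $C$-paths. Indeed, if $c\mathrel{C}c'$ is a step of a
$C$-path ending at $j$, then all $h$ with $c'<h\le j$ are proper descendants of $c'$ by
Lemma~\ref{lem:chain}\eqref{c:interval}, so none is a child of $c$. Upward hierarchical paths
are exactly the $H$-paths contained in some $K^u(h)$, by Lemma~\ref{lem:chain}\eqref{c:last}.
Hence, when $(R,\mathcal{U},\mathcal{S})$ is $(C,{\Un{\chi}{d}},{\Si{\chi}{d}})$ or
$(H,{\Un{H}{u}},{\Si{H}{u}})$, we have
\[
 \dia{(R[\beta])^*}\alpha=\alpha\lor\dia{R}\bigl(\beta\Un{}{}(\alpha\land\beta)\bigr),\qquad
 \dia{((R[\beta])^*)^{-1}}\alpha=\alpha\lor(\beta\Si{}{}\alpha).
\]
So $(C[\beta])^*$ and $(H[\beta])^*$ are navigable too.

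By Lemma~\ref{lem:chain}\eqref{c:last}, the children of a non-leaf $h$ are, in order: the
position $h+1$; the elements of $K^u(h)$, possibly none or infinitely many; and at most one
further position $j$, with $h\doteq j$. In Example~\ref{exa}, position $1$ has one child of each
kind. The three kinds are told apart by the tests
\[
 \tfirst:=\bk^d\top,\qquad\tmid:=\top\Un{H}{u}\top,\qquad\tend:=\neg\tfirst\land\neg\tmid.
\]
The navigable relation $G:=C^{-1}C$ links positions with the same parent. A child is the second
one iff it satisfies
\[
 \tsecond:=(\tmid\land\neg\dia{H^{-1}}\top)\lor(\tend\land\neg\dia{G}\tmid).
\]
The following identities now show, one after the other, that their left-hand sides are
navigable:
\begin{align}
 B_0&=C[\tfirst],\label{eq:b0}\\
 B_1&=H\;\cup\;[\tfirst]\,G\,[\tsecond]\;\cup\;[\tmid\land\neg\dia{H}\top]\,G\,[\tend],
   \label{eq:b1}\\
 (B_1[\beta])^*&=([\top]\cup B_1[\beta])\,(H[\beta])^*\,([\top]\cup B_1[\beta]),
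   \label{eq:b1star}\\
 (B[\beta])^*&=(B_1[\beta])^*\,(C[\hat\beta])^*,
   \quad\text{where }\hat\beta:=\neg\dia{(B_1^*)^{-1}}\neg\beta.\label{eq:bstar}
\end{align}
Identities~\eqref{eq:b0} and~\eqref{eq:b1} restate the order of the children.
Identity~\eqref{eq:b1star} holds because the inner nodes of a $B_1$-path are neither first nor
last children, so they satisfy $\tmid$ and the steps between them are $H$-steps.

For~\eqref{eq:bstar}, note that $\hat\beta$ is a test by~\eqref{eq:b1star}. It says that $\beta$
holds at the current position and at all its earlier siblings, so
$C[\hat\beta]=B_0[\beta](B_1[\beta])^*$. Thus~\eqref{eq:bstar} is the law
$(X\cup Y)^*=Y^*(XY^*)^*$, with $X=B_0[\beta]$ and $Y=B_1[\beta]$.
\end{proof}

\subsection{Synthesis}

\begin{thm}\label{thm:main}
POTL and FOL with one free variable have the same expressive power on finite OP words and on
OP $\omega$-words. In each direction, one translation is correct on both classes.
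\end{thm}
\begin{proof}
Lemma~\ref{lem:easy} translates POTL into FOL. Conversely, an FOL formula $\varphi(x)$ is
equivalent to a tree formula by Lemma~\ref{lem:interp}. By Lemma~\ref{lem:nav} and
Proposition~\ref{prop:trees}, it is then equivalent to a test, i.e., to a POTL formula, at every
position of every OP word.
\end{proof}

Two corollaries of~\cite{CMP} follow as well, on both finite and infinite words.

\begin{cor}\label{cor:ops}
The ten operators in~\eqref{eq:ops}, with the propositional ones, suffice for FO-completeness.
\end{cor}

\begin{cor}\label{cor:three}
On OP words, three variables suffice to express any FOL formula with at most one free variable.
\end{cor}

Corollary~\ref{cor:ops} holds by our choice of tests. For Corollary~\ref{cor:three}, note that
$C^*(x,y)$ holds iff $x\le y$ and every $z$ with $x<z\le y$ has $p(z)\ge x$. This can be written
with three variables, and so can ``$x\le y$ lie in the same $K^u(h)$''. The operators
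in~\eqref{eq:ops} are single steps, or until and since along one of these two orders, so their
usual translations reuse the same three variables.

\section{Conclusions}\label{sec:concl}

We derived the FO-completeness of POTL from the definitions, with no distinction between finite
and infinite words. The translation is effective, although each negation may cost an
exponential. Operator precedence is used only to build a binary tree and to move along it.
Proposition~\ref{prop:trees} can therefore be applied to any other logic that
satisfies~\eqref{N}. For instance, with $B_0$ the successor relation and $B_1$ empty, it gives
Kamp's theorem for finite words and $\omega$-words.

\appendix

\section{Omitted Proofs: Properties of the Chain Relation}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We prove \eqref{c:parent} and \eqref{c:chi} by induction on $j\ge1$. By the inductive
hypothesis, $C$ makes $0,\dots,j-1$ a tree, whose edges have PR $\lessdot$ or $\doteq$. Let
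$i_0=j-1$, and let $i_1>\dots>i_m$ be the upper ends of the $\lessdot$-edges on the branch from
$0$ to $j-1$. The first edge of this branch, if any, is a $\lessdot$-edge, so $i_m=0$.

By Definition~\ref{def:chain}, $\chi(i,j)$ holds iff there is an arc $(c,j)$ with $c\gtrdot j$
such that $c$ is reached from $i$ by one $\lessdot$-edge followed by zero or more
$\doteq$-edges. When $c=i_r$, the last condition says that $r<m$ and $i=i_{r+1}$. So, by
descending induction on its left end, every arc into $j$ starts at some $i_r$. Moreover,
$(i_0,j)$ is an arc, and $(i_{r+1},j)$ is an arc iff $(i_r,j)$ is an arc with $i_r\gtrdot j$.

Let $s$ be the least index for which $i_s\gtrdot j$ fails. It exists because $0\gtrdot j$ never
holds. The arcs into $j$ start exactly at $i_0,\dots,i_s$. By compatibility, $i_s\lessdot j$ or
$i_s\doteq j$, so $i_s$ is the only parent of $j$. Also, $\chi(i,j)$ holds iff
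$i\in\{i_1,\dots,i_s\}$. This proves \eqref{c:parent} and \eqref{c:chi}, and shows in addition
that
\begin{equation}\label{eq:arc}
 \text{every arc }(i,j)\text{ satisfies }p(j)\le i\text{ and }i\mathrel{C^*}(j-1).
\end{equation}

\eqref{c:interval} Children are larger than their parents. If $i\mathrel{C^+}j$, then
$i\mathrel{C^*}p(j)$, and $p(j)\mathrel{C^*}(j-1)$ by~\eqref{eq:arc}. So
$i\mathrel{C^*}(j-1)$, and the claim follows by iterating.

\eqref{c:cross} Suppose such arcs exist. By~\eqref{eq:arc} we have $h\mathrel{C^*}(k-1)$, hence
$h\mathrel{C^+}j$ by~\eqref{c:interval}. So $p(j)\ge h>i$, which contradicts~\eqref{eq:arc}.

\eqref{c:last} We may assume that $j$ is the least position after $c$ for which $(i,j)$ is an
arc. Since $j>i+1$, we have $\chi(i,j)$. By~\eqref{c:chi}, $i$ has a child $c'$ with
$i\lessdot c'$ and $c'\mathrel{C^*}(j-1)$. The choice of $j$ gives $c'\le c$. If $c'<c$, then
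$c'\mathrel{C^+}c$ by~\eqref{c:interval}, so $p(c)\ge c'>i$, which contradicts~\eqref{eq:arc}.
Hence $c=c'$ and $i\lessdot c$.
\end{proof}

\end{document}
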